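\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the Northcott property of Dedekind zeta functions away from the trivial zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'en\'ereux and Lal\'in established the Northcott property for values of Dedekind zeta functions in four explicit regions to the left of the critical strip. We deduce their theorem, with its exact constants, from a single estimate with a short proof. The main observation is that the prime terms in the explicit formula for the discriminant make up for the whole Euler product. This also extends the theorem to every $s$ with negative real part and imaginary part at least $1/2$ in absolute value.
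\end{abstract}

\maketitle

\section{Introduction}

Pazuki and Pengo \cite{PP} proposed to treat special values of $L$-functions as heights, and asked when these satisfy a finiteness theorem like Northcott's. Given a number field $K$ and $s=\sigma+i\tau\in\C$, let $\zeta_K^*(s)$ be the leading Laurent coefficient of the Dedekind zeta function at $s$. We say that the \emph{Northcott property holds at $s$} if the set of isomorphism classes
\[S_{B,s}=\{[K] : |\zeta_K^*(s)|\leq B\}\]
is finite for every $B>0$. By \cite{PP}, it holds at an integer $n$ exactly when $n\leq 0$.

Arbitrary complex points were studied by G\'en\'ereux, Lal\'in, and Li \cite{GLL} over function fields, and by G\'en\'ereux and Lal\'in \cite{GL} over number fields. The second article shows that the property fails in small punctured discs around the negative integers and holds in most of the remaining left half-plane. Caro, Pazuki, and Pengo \cite{CPP} later proved finiteness for all $\sigma<0$ when the degree of $K$ is also bounded.

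Our aim is to give a simpler proof of the main theorem of \cite{GL}. To state it, let $\gamma$ be Euler's constant and put
\[\lambda(x)=\frac{\sqrt{\pi}}{(2e^\gamma)^x\,\Gamma(x+\frac12)},\qquad
\mu(x)=\lambda(x)\,\zeta(x+\tfrac12),\qquad
\tau_0=\frac{2}{\pi}\tanh^{-1}\left(\frac{\zeta(\frac52)}{3\sqrt2\,e^{2\gamma}}\right)=0.063666\dots.\]

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{thm:GL}
The Northcott property holds at $s=\sigma+i\tau$ in each of the following cases.
\begin{itemize}
\item[(i)] $\sigma<-\frac32$ and $\tau>\tau_0$.
\item[(ii)] For an even integer $m\geq2$, we have $|\sigma+m|\leq\frac12$, $|\tau|\leq\tau_0$, and
\[|s+m|>\max\left\{\frac1\pi\sin^{-1}\Big(e^{-2\gamma m}\mu(m)^2\cosh(\pi\tau_0)\Big),\
\frac2\pi\sin^{-1}\Big(\frac{e^{-\gamma m}\mu(m)}{\sqrt2}\cosh\Big(\frac{\pi\tau_0}{2}\Big)\Big)\right\}.\]
\item[(iii)] For an odd integer $m\geq3$, we have $|\sigma+m|\leq\frac12$, $|\tau|\leq\tau_0$, and
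\[|s+m|>\frac1\pi\sin^{-1}\big(\mu(m)^2\cosh(\pi\tau_0)\big).\]
\item[(iv)] $\sigma<0$ and $|\tau|>Y/\tanh(\pi Y/2)$, where $Y=(2e^\gamma)^{2\sigma-1}\zeta(1-\sigma)^2/\Gamma(1-\sigma)^2$.
\end{itemize}
\end{thm}

The formulas of \cite{GL} are recovered by writing $m=2n$ or $m=2n-1$ and substituting
\[\cosh(\pi\tau_0)=\frac{18e^{4\gamma}+\zeta(\frac52)^2}{18e^{4\gamma}-\zeta(\frac52)^2}=1.0200\dots,\qquad
\cosh\Big(\frac{\pi\tau_0}{2}\Big)=\frac{3\sqrt2\,e^{2\gamma}}{\big(18e^{4\gamma}-\zeta(\frac52)^2\big)^{1/2}}.\]
The factors $e^{-2\gamma m}$ and $e^{-\gamma m}$ in (ii) occur in the introduction of \cite{GL}, but not in the statement proven in Section 4 of that article. They make the radii smaller, so by keeping them we cover both versions.

All four cases follow from one result. Write $\|z\|$ for the distance from $z\in\C$ to $\Z$, and $\Delta_K$ for the discriminant of $K$.

\begin{thm}\label{thm:main}
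Let $s=\sigma+i\tau$ with $\sigma<0$, and set $x=\frac12-\sigma$. Suppose that
\begin{equation}\label{eq:condition}
\tanh(\pi\|s\|)>\lambda(x)^2\qquad\text{and}\qquad \tanh(\pi\|s/2\|)>e^{-x}\lambda(x).
\end{equation}
Then there are $c,\varepsilon>0$, depending only on $s$, such that $|\zeta_K(s)|\geq c\,|\Delta_K|^{\varepsilon}$ for every number field $K$. In particular, the Northcott property holds at $s$.
\end{thm}

Like G\'en\'ereux and Lal\'in, we start from the functional equation, which expresses $\zeta_K(s)$ through $\Delta_K$, $\zeta_K(1-s)$, and $\Gamma$-factors. They estimate the first two separately, by Odlyzko's discriminant bound and by $|\zeta_K(1-s)|\geq\zeta(1-\sigma)^{-[K:\mathbb Q]}$. They then prove a different pair of bounds for the $\Gamma$-factors in each of the four regions.

We make two changes. First, we estimate $\Delta_K$ and $\zeta_K(1-s)$ together. Odlyzko's bound is obtained from the explicit formula by discarding a positive sum over prime ideals, and this sum is large enough to cancel the Euler product, one prime at a time. Thus $\zeta(1-\sigma)$ disappears, and with it the need for sharper $\Gamma$-estimates near the imaginary axis. Second, we use a lower bound for $|\sin(\pi s)|$ that is accurate both near the integers and far from the real line. As a result, the proof of Theorem \ref{thm:main} has no cases, and Theorem \ref{thm:GL} follows by comparing constants. We also obtain the following.

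\begin{cor}\label{cor:half}
The Northcott property holds at $s=\sigma+i\tau$ whenever $\sigma<0$ and $|\tau|\geq\frac12$.
\end{cor}

In \cite{GL}, by contrast, the required size of $|\tau|$ tends to infinity as $\sigma\to0^-$, both in (iv) and in its computer assisted refinement.

Our arithmetic inputs are the functional equation, the explicit formula, and the Hermite--Minkowski theorem; Odlyzko's bound is not assumed. The use of a hyperbolic secant to make the contribution of the zeros positive comes from the work of Odlyzko, Serre, and Poitou (see \cite{Odlyzko,Poitou}). Retaining the prime terms is also classical, and Tsfasman and Vl\u{a}du\c{t} \cite{TV} weigh them against the Euler product at $s=1$ in their bounds for the Brauer--Siegel ratio.

Section \ref{sec:background} collects the classical facts and two elementary inequalities. In Section \ref{sec:left} we prove Theorem \ref{thm:main}, and then deduce Corollary \ref{cor:half} and Theorem \ref{thm:GL}.

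\section{Background}\label{sec:background}

Throughout, $K$ has $r_1$ real places, $r_2$ complex places, and degree $d_K=r_1+2r_2$. The letter $P$ runs over its prime ideals, and $N(P)$ is the norm. After an application of the reflection and duplication formulas for $\Gamma$, the functional equation reads
\begin{equation}\label{eq:functional}
\zeta_K(s)=|\Delta_K|^{\frac12-s}\,\zeta_K(1-s)\,\big((2\pi)^{s-1}\Gamma(1-s)\big)^{d_K}\big(2\sin(\pi s/2)\big)^{r_1}\big(2\sin(\pi s)\big)^{r_2}.
\end{equation}
The Hermite--Minkowski theorem \cite[Chapter V, \S4]{Lang} says that only finitely many number fields have $|\Delta_K|$ below a given bound.

We use Weil's explicit formula in the form given by Poitou \cite{Poitou}; see \cite[Eq.~(2.3)]{Odlyzko} or \cite[Eq.~(1)]{BF}. Let $F:\R\to\R$ be smooth and even with $F(0)=1$, and suppose that $F(t)$ and $F'(t)$ are $O(e^{-b|t|})$ for some $b>\frac12$. Put $\Phi(z)=\int_\R F(t)e^{(z-\frac12)t}\,dt$. Then, unconditionally,
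\begin{equation}\label{eq:explicit}
\begin{split}
\log|\Delta_K|={}&d_K\left(\log(8\pi e^\gamma)-\int_0^\infty\frac{1-F(t)}{2\sinh(t/2)}\,dt\right)+r_1\int_0^\infty\frac{F(t)}{2\cosh(t/2)}\,dt\\
&-2\Phi(1)+\sum_\rho\Phi(\rho)+2\sum_P\sum_{j=1}^\infty\frac{\log N(P)}{N(P)^{j/2}}\,F(j\log N(P)),
\end{split}
\end{equation}
where $\rho$ runs over the nontrivial zeros of $\zeta_K$, with multiplicity and ordered by height. These satisfy $0\leq\re(\rho)\leq1$. (We have merged the two terms in $r_1$ of the cited formula by means of $\int_0^\infty\frac{dt}{2\cosh(t/2)}=\frac\pi2$.)

The next lemma is all we need for the archimedean factors of \eqref{eq:functional}. Its second inequality is standard and is also used in \cite{GL}.

\begin{lem}\label{lem:cosh}
For $z=u+iv$ with $u,v\in\R$, we have
\begin{align}
|\sin(\pi z)|&\geq\cosh(\pi v)\tanh(\pi\|z\|),\label{eq:sine}\\
|\Gamma(z)|^2&\geq\Gamma(u)^2/\cosh(\pi v)\qquad\text{if }u\geq\tfrac12.\label{eq:gamma}
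\end{align}
\end{lem}

\begin{proof}
Recall that $\cosh(\pi w)=\prod_{k\geq0}(1+c_kw^2)$ for $w\in\C$, where $c_k=(k+\frac12)^{-2}$. For \eqref{eq:sine}, periodicity lets us assume that $|u|\leq\frac12$, so that $\|z\|=|z|$. Multiplying the inequalities
\[0\leq(1-c_ku^2)(1+c_k|z|^2)=1+c_kv^2-c_k^2u^2|z|^2\leq1+c_kv^2\]
gives $0\leq\cos(\pi u)\cosh(\pi|z|)\leq\cosh(\pi v)$. Hence
\[|\sin(\pi z)|^2=\cosh^2(\pi v)-\cos^2(\pi u)\geq\cosh^2(\pi v)\tanh^2(\pi|z|).\]
For \eqref{eq:gamma}, the product formula for $\Gamma$ gives $\Gamma(u)^2/|\Gamma(z)|^2=\prod_{k\geq0}\big(1+v^2/(k+u)^2\big)\leq\cosh(\pi v)$.
\end{proof}

\section{To the left of the critical strip}\label{sec:left}

From now on, $s=\sigma+i\tau$ with $\sigma<0$, and $x=\frac12-\sigma>\frac12$. We first show that the discriminant absorbs the Euler product at no cost.

\begin{prop}\label{prop:absorb}
For every $\varepsilon>0$ there is a constant $C=C(\sigma,\varepsilon)$ such that, for all $K$ and all $a\geq\frac12$,
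\[|\Delta_K|^a\,|\zeta_K(1-s)|\geq\Big((4\pi e^{\gamma-\varepsilon})^{d_K}\,e^{r_1-C}\Big)^a.\]
\end{prop}

\begin{proof}
Take $F(t)=1/\cosh(bt)$ in \eqref{eq:explicit}, with $\frac12<b\leq\min\{1,x\}$. As $b\to\frac12$, the two integrals displayed in \eqref{eq:explicit} tend, by dominated convergence, to
\[\int_0^\infty\frac{\cosh v-1}{\cosh v\,\sinh v}\,dv=\int_1^\infty\frac{dw}{w(w+1)}=\log2
\qquad\text{and}\qquad\int_0^\infty\frac{dv}{\cosh^2v}=1.\]
Fix $b$ so that each is within $\varepsilon/2$ of its limit, and let $C=2\Phi(1)$. These choices do not involve $K$.

The Fourier transform of the hyperbolic secant gives
\[\Phi(\rho)=\frac{\pi}{b\cos(\alpha+i\beta)},\qquad\text{where }\alpha+i\beta=\frac{\pi}{2b}\Big(\rho-\frac12\Big).\]
Since $|\alpha|<\frac\pi2$, we have $\re\cos(\alpha+i\beta)=\cos\alpha\cosh\beta>0$, and so $\re\Phi(\rho)>0$.

Since $F(t)\geq e^{-bt}$ for $t\geq0$, a prime ideal of norm $q$ contributes to \eqref{eq:explicit} at least
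\[\frac{2\log q}{q^{b+\frac12}-1}\geq2q^{-b-\frac12}\geq2q^{\sigma-1}.\]
The first step uses $b\leq1$ and $\log q\geq1-q^{-3/2}$, which is clear for $q\geq3$ and reads $0.69\ldots\geq0.64\ldots$ for $q=2$. Put $E=\sum_PN(P)^{\sigma-1}<\infty$. Taking real parts in \eqref{eq:explicit} and using $r_1\leq d_K$, we find
\[\log|\Delta_K|\geq d_K\log(4\pi e^{\gamma-\varepsilon})+r_1-C+2E.\]
On the other hand, the Euler product gives
\[\log|\zeta_K(1-s)|\geq-\sum_P\log\big(1+N(P)^{\sigma-1}\big)\geq-E.\]
Multiply the former inequality by $a$, add the latter, and drop the term $(2a-1)E\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\varepsilon\leq-\sigma$. Inserting Proposition \ref{prop:absorb} with $a=x-\varepsilon$ into \eqref{eq:functional} yields
\[|\zeta_K(s)|\geq e^{-aC}\,|\Delta_K|^\varepsilon\,U_\varepsilon^{r_1}\,V_\varepsilon^{r_2},\]
where
\[G_\varepsilon=\frac{(4\pi e^{\gamma-\varepsilon})^{x-\varepsilon}}{(2\pi)^{x+\frac12}}\,|\Gamma(1-s)|,\qquad
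U_\varepsilon=2e^{x-\varepsilon}G_\varepsilon\,|\sin(\pi s/2)|,\qquad
V_\varepsilon=2G_\varepsilon^2\,|\sin(\pi s)|.\]
These three quantities are independent of $K$ and continuous at $\varepsilon=0$. By \eqref{eq:gamma},
\[G_0=\frac{(2e^\gamma)^x\,|\Gamma(1-s)|}{\sqrt{2\pi}}\geq\frac{1}{\lambda(x)\sqrt{2\cosh(\pi\tau)}}\geq\frac{1}{2\lambda(x)\cosh(\pi\tau/2)}.\]
Applying \eqref{eq:sine} to $s/2$ and to $s$, and then \eqref{eq:condition}, we get
\[U_0\geq\frac{\tanh(\pi\|s/2\|)}{e^{-x}\lambda(x)}>1,\qquad V_0\geq\frac{\tanh(\pi\|s\|)}{\lambda(x)^2}>1.\]
Thus $U_\varepsilon,V_\varepsilon\geq1$ for some small $\varepsilon>0$, and $|\zeta_K(s)|\geq e^{-aC}|\Delta_K|^\varepsilon$ for all $K$. In particular $\zeta_K^*(s)=\zeta_K(s)$, and the fields in $S_{B,s}$ have bounded discriminant. By Hermite--Minkowski, they are finite in number.
\end{proof}

It remains to check \eqref{eq:condition} in the regions of Theorem \ref{thm:GL}. We have $(\log\lambda)'(x)=-\log2-\gamma-\psi(x+\frac12)$, where $\psi=\Gamma'/\Gamma$ is increasing, $\psi(1)=-\gamma$, and $\psi(2)=1-\gamma$. So $\lambda(x)$ decreases for $x\geq\frac12$, and $e^x\lambda(x)$ decreases for $x\geq\frac32$. Since $\lambda(\frac12)^2=\pi/(2e^\gamma)=0.88\ldots$ and $\lambda(2)=e^{-2\gamma}/3<e^{-2}$, it follows that
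\begin{align}
\lambda(x)^2<0.89\quad\text{and}\quad e^{-x}\lambda(x)<e^{-1/2}&<0.61&&\text{for }x\geq\tfrac12,\label{eq:all}\\
\lambda(x)^2<e^{-x}\lambda(x)<e^{-4}&<0.02&&\text{for }x\geq2.\label{eq:far}
\end{align}

\subsection{Far from the real line}
Here we use only $\|s\|\geq|\tau|$ and $\|s/2\|\geq|\tau|/2$.

\begin{proof}[Proof of Corollary \ref{cor:half} and of Theorem \ref{thm:GL}, {\rm(i)} and {\rm(iv)}]
If $|\tau|\geq\frac12$, the left sides in \eqref{eq:condition} are at least $\tanh(\pi/2)>0.91$ and $\tanh(\pi/4)>0.65$ respectively, so \eqref{eq:all} gives the corollary. This contains (iv), because $Y/\tanh(\pi Y/2)>2/\pi>\frac12$ for every $Y>0$. In (i) we have $x>2$, and both left sides exceed $\tanh(\pi\tau_0/2)>0.09$, so \eqref{eq:far} applies.
\end{proof}

\subsection{Near the real line}
From $\tanh t\geq t-t^3/3$ for $t\geq0$, we have
\begin{equation}\label{eq:tanh}
\tanh(1.01\,y)>y\qquad\text{for }0<y<0.02.
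\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GL}, {\rm(ii)} and {\rm(iii)}]
Put $r=|s+m|=\|s\|$. We have $x\geq m\geq2$, so \eqref{eq:far} holds and $\mu(m)>\lambda(m)\geq\lambda(x)$. We also use $\sin^{-1}t\geq t$.

In (ii), $\|s/2\|=r/2$. As $e^{(1-\gamma)m}/\sqrt2\geq e^{2-2\gamma}/\sqrt2>1.6$, the second entry of the maximum gives
\[\frac{\pi r}{2}>\frac{e^{-\gamma m}\lambda(x)}{\sqrt2}>1.6\,e^{-m}\lambda(x)\geq1.6\,e^{-x}\lambda(x).\]
By \eqref{eq:tanh} and \eqref{eq:far}, $\tanh(\pi r)>\tanh(\pi r/2)>e^{-x}\lambda(x)>\lambda(x)^2$, which proves \eqref{eq:condition}.

In (iii), $\pi r>\cosh(\pi\tau_0)\lambda(x)^2>1.01\,\lambda(x)^2$, so \eqref{eq:tanh} gives the first inequality in \eqref{eq:condition}. Since $m$ is odd, $\|s/2\|\geq\frac14$, and the second follows from $\tanh(\pi/4)>0.02$.
\end{proof}

\begin{rem}
Any proof of Theorem \ref{thm:GL} needs an input as strong as Odlyzko's constant $4\pi e^\gamma$, which is why \eqref{eq:explicit} appears above. Indeed, for large odd $m$ the point $s=-m+i\lambda(m)^2$ satisfies (iii). If $K$ is totally complex and $|\Delta_K|^{1/d_K}\leq R<4\pi e^\gamma$, then \eqref{eq:functional} gives
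\[|\zeta_K(s)|^{2/d_K}\leq\frac{2R^{2m+1}\,\zeta(m+1)^2\,m!^2}{(2\pi)^{2m+2}}\,\sinh\big(\pi\lambda(m)^2\big)\ll m\left(\frac{R}{4\pi e^\gamma}\right)^{2m},\]
with an absolute implied constant. For $m$ large, all such fields therefore lie in $S_{1,s}$. So (iii) by itself implies that there are only finitely many of them.
\end{rem}

\end{document}
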